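\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\title{When topological recursion commutes with limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
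Along which families of spectral curves is topological recursion continuous? Borot, Bouchard, Chidambaram, Kramer and Shadrin proved that it is analytic along globally admissible families. We replace their sufficient condition with a necessary and sufficient one at every ramification point that contributes to the recursion. Near such a point, of type $(r,s)$, the family must have the form $x=q+uA(uv)$, $y=uv/(x-q)+\varphi(x)$, with $u,v$ holomorphic and $A$ a polynomial of degree $\lfloor r/s\rfloor$. No assumption is made on how ramification points and zeros and poles of $y$ collide. The proof constructs a Lax pair that is regular in $\hbar$ and in the parameters, and evaluates it at resonant values of $\hbar$. It follows that the recursion never commutes with a limit in which singular points of the affine curve run into a contributing point. For points that do not contribute we obtain no classification, and we show that the answer there depends on the rates of collision.
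\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Incipit}

Topological recursion \cite{EO} produces multidifferentials $\omega_{g,n}$ on a spectral curve by taking residues at the ramification points of a covering $x$. We use the version of Bouchard and Eynard \cite{BE13}, which allows ramification of any order. Suppose that $x\sim\zeta^r$ and $y\,\dd x\sim\zeta^{s-1}\dd\zeta$ at a ramification point, with $r,s$ coprime. If $s<0$, the point contributes nothing. If $s>0$, the output is symmetric precisely when $r=\pm1$ mod $s$ \cite{BBCCN}. In applications, points of higher order usually arise from collisions of simple ones, and one wants to carry results through the collision.

\subsection{The problem}

We study the following question.
\begin{center}
\emph{In which families do the correlators converge to those of the limit curve?}
\end{center}
After the special cases in \cite{Mil,CCGG}, a general sufficient condition was found by Borot, Bouchard, Chidambaram, Kramer and Shadrin. Their main result \cite[Theorem 5.9]{BBCKS} states that the correlators are analytic in \emph{globally admissible} families. They do not prove a converse. For deformations of the $(r,s)$-curves, they predict from computer calculations that singular points of the affine curve destroy commutation with limits, and that their conditions are necessary \cite[Section 6.2.1]{BBCKS}.

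A converse cannot be proved by computing a few correlators: any finite set of them may converge to the right limit while the whole system does not (Section~\ref{ex:finite}). We prove that at a contributing point the good families are exactly those of the form
\begin{equation}\label{eq:std}
x=q+u\,A(uv),\qquad y=\frac{uv}{x-q}+\varphi(x),\qquad \deg A=\lfloor r/s\rfloor ,
\end{equation}
where $(u,v)$ describes a holomorphic family of smooth plane curves. We call them \emph{standard}. Since $\dd x\wedge\dd y=\dd u\wedge\dd v$, this says that the family does not degenerate at all in a suitable symplectic chart. The first prediction above is then true, while global admissibility itself is slightly too strong.

\subsection{Outline and main results}

\noindent\underline{\textit{Section~\ref{S2}.}} We recall the setting and reduce the problem to one ramification point of the limit curve.

\medskip
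\noindent\underline{\textit{Section~\ref{S3}.}} We study standard families.
\begin{itemize}
\item[$\star$] Lemma~\ref{le:test}: being standard is a divisibility condition on $x$ and $y$.
\item[$\star$] Proposition~\ref{pr:suff}: the recursion is analytic in standard families.
\end{itemize}

\noindent\underline{\textit{Section~\ref{S4}.}} We attach a Lax pair to a spectral curve and find its local form at every point.

\medskip
\noindent\underline{\textit{Section~\ref{S5}.}} We show that this Lax pair is rigid, which gives the main result.
\begin{itemize}
\item[$\star$] Theorem~\ref{th:main}: continuity at a fibre forces the family to be standard at all contributing points of that fibre. Unless contributing points converge to a non-contributing one, being continuous, analytic and standard are equivalent.
\end{itemize}

\noindent\underline{\textit{Section~\ref{S6}.}} We give examples and non-examples.
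\begin{itemize}
\item[$\star$] Corollary~\ref{co:sing}: if singular points of the affine curve run into a contributing point, the recursion is discontinuous.
\end{itemize}
We do not classify the families in which contributing points converge to a point with $s<0$. Section~\ref{ex:rates} shows that continuity there is not determined by the singularity types of the fibres.

\subsection{Notations}

We write $[n]=\{1,\dots,n\}$ and $z_I=(z_i)_{i\in I}$. The fibre of $x$ through $z$, with $z$ removed, is $\mathfrak f'(z)$. The \emph{symbol} of an element of an algebra over $\C[[\hbar]]$ is its class modulo $\hbar$. Symbols carry the Poisson bracket induced by $\hbar^{-1}[\cdot,\cdot]$.

\subsection{Related work}

The generalized topological recursion of \cite{ABDKS} behaves well in families. On the $(r,s)$-curve it agrees with the recursion studied here only for $s=r\pm1$ \cite{BCGS}, so it does not answer our question. The admissible $(r,s)$-curves are also treated in \cite[Proposition 5.8]{ABDKS} through limits of formulas from symplectic duality, with a deformation that differs from those of \cite{BBCKS}; see \cite[Remark 1.1]{CH}. When $u$ is a coordinate, \eqref{eq:std} has the shape of the weighted Hurwitz curves of \cite{BDKS}. We claim no novelty for such examples, and our proof of sufficiency follows the globalisation method of \cite{BE13,BBCKS}. The main contribution is the converse.

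Our operators are the Lax and Orlov--Schulman operators \cite{OS}. For monomial curves, their local form is close to the quantum curve of \cite{BE17} and to the point of the Sato Grassmannian found by Chidambaram and Hock \cite{CH}. String equations of the kind we meet occur in the bispectral problem \cite{HM}. The resonance argument is modelled on the poles of conformal blocks at degenerate weights \cite{Zam}.

\section{Spectral curves and their families}\label{S2}

\subsection{Topological recursion}

A spectral curve consists of a Riemann surface $\Sigma$, possibly disconnected, a nowhere locally constant holomorphic map $x\colon\Sigma\to\mathbb P^1$, a meromorphic form $\omega_{0,1}=y\,\dd x$, and a symmetric bidifferential $\omega_{0,2}$ whose only pole is a double pole on the diagonal with biresidue $1$. Near a pole of $x$ we replace $x$ with $1/x$ and redefine $y$ so as to keep $\omega_{0,1}$. At a ramification point $p$, write $x=x(p)+\zeta^r$ and $\omega_{0,1}=\sum_l c_l\zeta^{l-1}\dd\zeta$. Let $s$ be the least $l$ with $c_l\ne0$ and $r\nmid l$. We call $(r,s)$ the \emph{type} of $p$.

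\begin{definition}[Admissibility]
A spectral curve is \emph{admissible} if it has finitely many ramification points, and at each of them $r,s$ are coprime and either $s\le-1$, or $s\geq1$ and $r=\pm1$ mod $s$. A ramification point is \emph{contributing} if $s\ge1$.
\end{definition}

For a finite set $I$ of points of $\Sigma$, put
\[
\mathcal W_{g;n}(I;z_{[n]})=\sum\ \prod_{L}\omega_{g_L,|L|+|M_L|}(L,z_{M_L}).
\]
The sum is over partitions of $I$ into non-empty parts $L$, decompositions $[n]=\bigsqcup_L M_L$, and genera with $|I|+\sum_L(g_L-1)=g$. Let $\mathcal W'$ be the same sum without the terms containing $\omega_{0,1}$, and let $\Upsilon(I;z)=\prod_{z'\in I}(y(z')-y(z))\dd x(z)$. The recursion is
\begin{equation}\label{eq:TR}
\omega_{g,1+n}(z_0,z_{[n]})=-\sum_p\Res_{z=p}\Big(\int^z\omega_{0,2}(z_0,\cdot)\Big)\sum_{I}\frac{\mathcal W'_{g;n}(\{z\}\cup I;z_{[n]})}{\Upsilon(I;z)},
\end{equation}
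where $I$ runs over the non-empty sets of points of $\mathfrak f'(z)$ close to $p$. Adding a meromorphic function of $x$ to $y$ does not change \eqref{eq:TR}. For this reason we have dropped condition (lA3) of \cite{BBCKS}, which can be arranged by such a shift near each point.

By \emph{correlators} we mean the $\omega_{g,n}$ with $2g-2+n>0$. On an admissible curve they are symmetric, have no residues, and have poles only at contributing points. The other ramification points may be omitted from \eqref{eq:TR}. The correlators satisfy the projection property
\begin{equation}\label{eq:proj}
\omega_{g,1+n}(z_0,z_{[n]})=\sum_p\Res_{z=p}\Big(\int^z\omega_{0,2}(z_0,\cdot)\Big)\omega_{g,1+n}(z,z_{[n]})
\end{equation}
and the loop equations \cite[Theorem 2.18]{BBCKS}. We need the latter only at a point of type $(2,3)$ where $y$ is finite. There they say that, for $i=1,2$, the sum of $\mathcal W_{g;n}(I;z_{[n]})/\dd x^i$ over the $i$-element subsets $I$ of the local fibre is holomorphic in $x$.

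\subsection{Families}

As in \cite[Definition 5.1]{BBCKS}, a family $\mathcal S_T$ consists of a submersion of complex manifolds $\Sigma_T\to T$ with one-dimensional fibres, a holomorphic map $x$, a meromorphic relative form $\omega_{0,1}$ whose zeros and poles meet every fibre in a discrete set, and a holomorphic family of bidifferentials $\omega_{0,2}$. Unless stated otherwise, \emph{the fibres $\mathcal S_t$ are admissible spectral curves and the ramification locus is proper over $T$}. Both assumptions are part of global admissibility.

The correlators are \emph{continuous at $t_0$} if each of them is continuous at all points of the fibre product $\Sigma_T^n$ that lie above $t_0$ and off the ramification locus. They are \emph{analytic} if they are meromorphic on $\Sigma_T^n$ with poles on that locus only.

\subsection{Localisation}

For a function $f$ holomorphic near the contributing points, define
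\[
Z(f)=\exp\sum_{\substack{g\geq0,\ n\ge1\\2g-2+n>0}}\frac{\hbar^{2g-2+n}}{n!}\sum_{p_1,\dots,p_n}\Res_{z_1=p_1}\cdots\Res_{z_n=p_n}f(z_1)\cdots f(z_n)\,\omega_{g,n}(z_{[n]}).
\]
Each coefficient in $\hbar$ is a polynomial in finitely many Taylor coefficients of $f$. For a symmetric holomorphic germ $\Phi=\sum\Phi_{ij}f_i(z_1)f_j(z_2)$, let $\Delta_\Phi=\sum\Phi_{ij}\partial_{f_i}\partial_{f_j}$, where $\partial_{f_i}$ is the derivative in the direction $f_i$. Replacing $\omega_{0,2}$ with $\omega_{0,2}+\dd_1\dd_2\Phi$ has the effect
\begin{equation}\label{eq:giv}
Z\longmapsto c\,e^{\Delta_\Phi/2}Z,\qquad c\in1+\hbar\C[[\hbar]].
\end{equation}
This is the Givental-like decomposition of \cite[Section 1.2.2]{BBCCN}, applied to the two bidifferentials.

Let $p$ be a ramification point of $\mathcal S_{t_0}$, of order $r$. Choose coordinates $(z,t)$ near $p$ and a small disc $V$ around $x(p)$. For $t$ close to $t_0$, the component $U_t$ of $x^{-1}(V)\subset\Sigma_t$ near $p$ is a disc covering $V$ with degree $r$. The \emph{local correlators at $p$} are those of $U_t$ with the bidifferential $\dd z_1\dd z_2/(z_1-z_2)^2$.

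\begin{lemma}[Localisation]\label{le:loc}
The correlators are continuous at $t_0$, or analytic near $t_0$, if and only if the same is true of the local correlators at every ramification point of $\mathcal S_{t_0}$.
\end{lemma}

\begin{proof}
By properness, the discs $U_t$ contain all ramification points for $t$ near $t_0$. On their union, compare $\omega_{0,2}$ with the bidifferential that equals $\dd z_1\dd z_2/(z_1-z_2)^2$ on each disc and vanishes between different discs. The difference is $\dd_1\dd_2\Phi$, with $\Phi$ holomorphic in $t$ as well. By \eqref{eq:giv} and \eqref{eq:proj}, each correlator of one system is a finite sum of integrals, over fixed small circles, of products of correlators of the other system against kernels holomorphic in $t$. This transfers continuity and holomorphy for arguments outside the circles.

Only finitely many contributing types occur near $t_0$, so \eqref{eq:TR} bounds the pole orders of each $\omega_{g,n}$ uniformly. After multiplication by a power of $\prod_i x'(z_i)$, Cauchy's formula extends holomorphy to the inside of the circles.
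\end{proof}

The same proof applies to convergence along any subset of the parameters.

\section{Standard families}\label{S3}

\subsection{Definition and a test}

Let $p$ be a contributing point of $\mathcal S_{t_0}$, of type $(r,s)$, and put $m=\lfloor r/s\rfloor$.

\begin{definition}[Standard family]
The family is \emph{standard at $p$} if \eqref{eq:std} holds near $p$, where
\begin{itemize}
\item $u,v$ are holomorphic on $\Sigma_T$, and $(u,v)$ is an immersion of $\Sigma_{t_0}$ at $p$;
\item $q$ and the monic polynomial $A$ of degree $m$ depend holomorphically on $t$, with $q=x(p)$ and $A(\eta)=\eta^m$ at $t_0$;
\item $\varphi$ is meromorphic in $(x,t)$.
\end{itemize}
It is \emph{formally standard} if the same holds with formal power series in place of holomorphic germs.
\end{definition}

Let $\Tr$ be the sum over the fibres of $U_t\to V$, and put $\bar y=y-\frac1r\Tr y$.

\begin{lemma}[Divisibility test]\label{le:test}
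The following are equivalent.
\begin{enumerate}[(a)]
\item The family is standard at $p$.
\item It is formally standard at $p$.
\item There are $q,A$ as above and a holomorphic $c(t)$ with $c(t_0)=0$, such that $\eta=(x-q)\bar y+c$ is holomorphic near $p$, $A(\eta)$ divides $x-q$, and $x-q$ divides $\eta A(\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (a) implies (b). Assume (b) and write $\frac1r\Tr(uv)=c+(x-q)h(x)$. Then
\[
\eta:=(x-q)\bar y+c=u\big(v-A(uv)h\big),\qquad A(\eta)=A(uv)\Big(1-uh\,\frac{A(\eta)-A(uv)}{\eta-uv}\Big).
\]
The last factor is a unit. Indeed, the divided difference vanishes at $p$ if $m\neq1$. If $m=1$, then $u(p)=0$, since otherwise $y-\varphi$ would be regular on $\Sigma_{t_0}$ and $s>r$. Thus (c) has a formal solution. The conditions in (c) are the vanishing of three Weierstrass remainders with respect to $z$, which is a finite system of analytic equations in $(t,q,c,A)$. By Artin's theorem \cite{Art}, such a system has a convergent solution with the same value at $t_0$ as a given formal one.

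Assume (c), and put $u=(x-q)/A(\eta)$ and $v=\eta/u$. Both are holomorphic and \eqref{eq:std} holds. On $\Sigma_{t_0}$ the function $\eta$ has order $s$, so $u,v$ have orders $r-ms$ and $(m+1)s-r$. One of these is $1$, because $r=\pm1$ mod $s$.
\end{proof}

For $s=r+1$ the test says that $\bar y$ is holomorphic. For $s=1$, Weierstrass preparation reduces it to the holomorphy of $(x-q)\bar y$ for some $q(t)$. A constant family is always standard.

\subsection{Analyticity}

Call a disc $x\colon U\to V$ \emph{separated} if its ramification points have type $(2,3)$, the function $y$ is finite above the branch points, and $1/(y(z)-y(z'))$ is holomorphic on the curve $\{x(z)=x(z'),\ z\ne z'\}$.

\begin{lemma}\label{le:sep}
Consider a family of discs $U_t$ as in Section~\ref{S2}, in which only the fibre at $t_0$ is assumed admissible. If the separated fibres are dense, their correlators extend holomorphically to all $t$ near $t_0$, for arguments outside a smaller disc. The extension agrees with topological recursion on every admissible fibre.
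\end{lemma}

\begin{proof}
On a separated fibre, fix $z_{[n]}$ outside the disc and put
\[
\Omega(z)=\sum_{I\subseteq\mathfrak f'(z)}\frac{\mathcal W'_{g;n}(\{z\}\cup I;z_{[n]})}{\Upsilon(I;z)} .
\]
The term $I=\emptyset$ is $\omega_{g,1+n}(z,z_{[n]})$. We claim that $\Omega$ is holomorphic. Away from the fibres of the branch points this holds term by term. Let $\mathcal E_i$ be the sum of $\mathcal W_{g;n}(I;z_{[n]})$ over the $i$-element subsets of the whole fibre. Expanding the factors $\omega_{0,1}$ gives the identity \cite[Lemma 3.8]{BBCKS}
\[
\Upsilon(\mathfrak f'(z);z)\,\Omega(z)=\sum_{i=1}^r(-\omega_{0,1}(z))^{r-i}\mathcal E_i .
\]
Near a branch point $b$, let the sheets at the different points of $x^{-1}(b)$ move over independent points $x_j$ of the base. Then $\mathcal E_i/\dd x^i$ can have poles only on the divisors $x_j=b$. The loop equations, with the other sheets as spectators, exclude each of them. Since $\Upsilon(\mathfrak f'(z);z)/\dd x^{r-1}$ has the same zeros above $b$ as $\dd x$, the claim follows.

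By \eqref{eq:proj}, the recursion on a separated fibre is therefore given by \eqref{eq:TR} with $I$ running over all non-empty subsets of $\mathfrak f'(z)$, and with the residues replaced by one integral along the preimage of a circle in $V$. For $t$ near $t_0$, the functions $y(z')-y(z)$ have no zeros or poles near this contour. By induction, the integral extends holomorphically in $t$. At $t_0$ it reduces to the residue at $p$, so it gives the correlators of that fibre.

For another admissible fibre $t_1$, apply what we have just proved to a small disc around each of its ramification points. By Lemma~\ref{le:loc}, the correlators of the separated fibres converge to those of $t_1$ as $t\to t_1$.
\end{proof}

\begin{proposition}[Standard families are analytic]\label{pr:suff}
If a family is standard at $p$, its local correlators at $p$ are analytic near $t_0$.
\end{proposition}

\begin{proof}
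We may take $q=\varphi=0$. Enlarge the family by perturbing the lower coefficients of $A$ and adding to $u,v$ arbitrary small polynomials in $z$ of degree at most $2$. The map $(u,v)$ remains an embedding. By Lemma~\ref{le:sep}, it suffices to show that the generic fibre is separated.

Generically $A$ has simple non-zero roots, and then $uA(uv)$ has no critical point on $\C^2$. The conditions $x'=x''=0$ and $x=x'=0$ therefore have codimension two in the space of jets, and by Sard's theorem a generic fibre avoids them. Where $x\ne0$, the map $(u,v)\mapsto(x,y)$ is an open embedding. This gives all the required properties away from $x=0$.

Take two distinct points above $x=0$. If $uv$ takes different values at them, $y(z)-y(z')$ has a pole. If it takes the same value $c$, then either $c=0$ and $u=0$, or $A(c)=0$. At such a point $y-c/x$ equals $v/A(0)$ or $1/(uA'(c))$ respectively. It thus takes different finite values at the two points.
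\end{proof}

\section{The Lax pair of a spectral curve}\label{S4}

\subsection{Construction}

In this section we fix an admissible curve with $\Sigma\subset\C$ open, $x$ finite, and $\omega_{0,2}=\dd z_1\dd z_2/(z_1-z_2)^2$. Let $\cA$ be the sheaf $\mathcal O_\Sigma[[\tau,\hbar]]$ with the product
\[
a\,b=\sum_{k\geq0}\frac{\hbar^k}{k!}\,\partial_z^ka\cdot\partial_\tau^kb .
\]
Its sections represent operators $a(\hbar\partial_\tau,\tau,\hbar)$, with derivatives on the right. A section is invertible wherever its reduction modulo $(\tau,\hbar)$ does not vanish. Writing $\xi$ for the argument of the functions inserted in $Z$, we define the wave function
\[
\psi=x'(z)^{-1/2}\,e^{\frac1\hbar(\int^z\omega_{0,1}+\tau z+R)},\qquad
R=\hbar\log\frac{Z\big(\tau\xi/\hbar+\log(z-\xi)\big)}{Z(\tau\xi/\hbar)} .
\]
In $R$, the term of genus $g$ with $k$ insertions of $\xi$ and $n\ge1$ logarithms carries $\hbar^{2g-1+n}\tau^k$. Hence $R$ is a power series in the ideal $(\tau^2,\hbar)$. Its coefficients are rational in $z$, with poles at contributing points only.

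The operator $\nabla=\hbar\partial_\tau+\partial_\tau R$ raises the degree if $\deg\tau=1$ and $\deg\hbar=2$. Away from the contributing points, $\cA$ therefore acts on $\mathcal O_\Sigma[[\tau,\hbar]]\psi$ by
\[
a\cdot(f\psi)=\Big(\sum_k\frac{1}{k!}\,\partial_z^ka\;\nabla^kf\Big)\psi ,
\]
and this module is freely generated by $\psi$. The action commutes with functions of $z$ and with $\partial_z$. We define $\cL,\cM$ by
\[
\cL\psi=x\psi,\qquad \cM\psi=\hbar\partial_x\psi .
\]
Their coefficients are meromorphic on $\Sigma$, and they reduce to $x,y$ modulo $(\tau,\hbar)$. Passing in this way from operators in $z$ to $\cA$ reverses products, so $[\cL,\cM]=\hbar$. Adding $\varphi(x)$ to $y$ adds $\varphi(\cL)$ to $\cM$.

\subsection{Local structure}

\begin{lemma}\label{le:airy}
At a point $a$ of type $(2,3)$ where $y$ is finite, $\cL$ and $\cM$ are holomorphic.
\end{lemma}

\begin{proof}
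There is a coordinate $\zeta$ at $a$ such that $\tilde x=\zeta^2$ is a coordinate on the base and $\omega_{0,1}=\zeta\,\dd\tilde x+\dd h(\tilde x)$, with $h$ holomorphic. Let $\chi=\zeta^{-1/2}e^{2\zeta^3/3\hbar}(1+O(\hbar))$ be the formal solution of $\hbar^2\partial_{\tilde x}^2\chi=\tilde x\chi$. With the bidifferential $\dd\zeta_1\dd\zeta_2/(\zeta_1-\zeta_2)^2$, the partition function of the point $a$ is the Kontsevich--Witten tau function $Z_{\rm KW}$ \cite{EO,Kon}. By \cite{KS}, its Baker--Akhiezer function lies in the span of $\chi$ and $\hbar\partial_{\tilde x}\chi$ over the functions of $\tilde x$. Precisely,
\begin{equation}\label{eq:KS}
\zeta^{-1/2}e^{2\zeta^3/3\hbar+f(\zeta)}Z_{\rm KW}\big(f+\log(\zeta-\cdot)\big)=e^{f(0)}(\alpha_0\chi+\alpha_1\hbar\partial_{\tilde x}\chi),
\end{equation}
where $\alpha_0,\alpha_1$ are power series in $\tilde x,\hbar$ whose coefficients are polynomials in the Taylor coefficients of $f$.

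Multiply \eqref{eq:KS} by the partition function of the other contributing points, and apply $e^{\Delta_\Phi/2}$. Here, up to constants, $\Phi=\log\frac{z_1-z_2}{\zeta_1-\zeta_2}$ if both arguments are near $a$, $\Phi=\log(z_1-z_2)$ if exactly one is, and $\Phi=0$ otherwise. The right-hand side keeps its form. On the left-hand side we use \eqref{eq:giv} and
\[
e^{\Delta_\Phi/2}\big(e^{f(z)}F(f)\big)=e^{f(z)+\Phi(z,z)/2}\,\big(e^{\Delta_\Phi/2}F\big)\big(f+\Phi(z,\cdot)\big).
\]
Taking $f=\sigma\xi$ and $\tau=\hbar\sigma$, we find
\[
\psi\in W:=e^{h/\hbar}\big(\C[[\tilde x,\sigma,\hbar]]\,\chi+\C[[\tilde x,\sigma,\hbar]]\,\hbar\partial_{\tilde x}\chi\big).
\]

The module $W$ is stable under $x$, $\hbar\partial_x$ and $\partial_\sigma=\hbar\partial_\tau$. Approximating by Taylor polynomials, we see that every germ of $\cA$ at $a$ sends $\psi$ into $W$. Moreover, if $(\hbar^jc(\zeta,\sigma)+O(\hbar^{j+1}))\psi\in W$, then $c$ has no pole at $\zeta=0$. Now expand $\cL$ or $\cM$ in powers of $\hbar$ at fixed $\sigma$. If the terms below $\hbar^j$ are holomorphic, subtract them and apply the rest to $\psi$. The result lies in $W$, so the term in $\hbar^j$ is holomorphic too.
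\end{proof}

\begin{proposition}[Local Weyl pairs]\label{pr:weyl}
Let $a\in\Sigma$ and $b=x(a)$. There are $\cU,\cV$, holomorphic at $a$, with $[\cU,\cV]=\hbar$ and the following properties.
\begin{enumerate}[(i)]
\item Suppose $a$ is not contributing. Write $x=b+\zeta^r$ with $r\ge1$, and let $\omega_-(\zeta)\dd\zeta$ be the polar part of $\omega_{0,1}$. Then
\[
\cL-b=\cU^r,\qquad r\cM\,\cU^{r-1}=\cV+\omega_-(\cU)+\tfrac{1-r}2\hbar\,\cU^{-1}.
\]
\item Suppose $a$ is contributing, of type $(r,s)$, and $m=\lfloor r/s\rfloor$. Let $\varphi$ be a Laurent polynomial in $x-b$ such that $(x-b)(y-\varphi)$ has order $s$ at $a$. Then
\[
\cL-b=\cU(\cV\cU)^m,\qquad(\cM-\varphi(\cL))(\cL-b)=\cV\cU .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
In case (i), let $\cU,\cV$ correspond to the operators $\zeta$ and $\hbar\partial_\zeta-\omega_-(\zeta)-\frac{(1-r)\hbar}{2\zeta}$. Both multiply $\psi$ by a series holomorphic at $a$.

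In case (ii), take $b=\varphi=0$ and replace $\Sigma$ with small discs around the ramification points. Deform $(x,y)$ on the disc around $a$ as in the proof of Proposition~\ref{pr:suff}. Put
\[
\cN=\cM\cL,\qquad\cU=\cL A(\cN)^{-1},\qquad\cV=A(\cN)\cM .
\]
Then $\cV\cU=\cM\cL$ and $\cU\cV=\cL\cM$, so only holomorphy has to be proved. By Lemmata~\ref{le:sep} and~\ref{le:loc}, the coefficients of $\cU,\cV$ converge on a circle around $a$ as the generic fibre tends to the given one. It therefore suffices to treat the generic fibre.

Where $x\ne0$, the operators $\cL,\cM$ are holomorphic by (i) and Lemma~\ref{le:airy}, and $A(\cN)$ is invertible. At a zero of $x$, with $uv=c$, part (i) gives $\cM=\cM'+c\cL^{-1}$ with $\cM'$ holomorphic. If $c=0$, then $\cM$ is holomorphic and $A(\cN)$ is again invertible. Otherwise $A(\eta)=(\eta-c)A_1(\eta)$ and $\cN-c=\cM'\cL$. Hence $\cU^{-1}=A_1(\cN)\cM'$ is holomorphic, and it is invertible because it reduces to $1/u$. So $\cU$ and $\cV=\cN\cU^{-1}$ are holomorphic.
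\end{proof}

\section{Rigidity of continuous families}\label{S5}

\subsection{The main result}

\begin{theorem}[Continuous families are standard]\label{th:main}
Let $\mathcal S_T$ be a family of admissible spectral curves with proper ramification locus, and let $t_0\in T$. For a contributing point $p$ of $\mathcal S_{t_0}$, the following are equivalent:
\begin{enumerate}[(a)]
\item the local correlators at $p$ are continuous at $t_0$;
\item they are analytic near $t_0$;
\item the family is standard at $p$.
\end{enumerate}
Consequently, if the correlators of $\mathcal S_T$ are continuous at $t_0$, the family is standard at every contributing point of $\mathcal S_{t_0}$. Conversely, if it is standard at these points and no other point of $\mathcal S_{t_0}$ is a limit of contributing points, the correlators are analytic near $t_0$.
\end{theorem}

The last two statements follow from the first by Lemma~\ref{le:loc}. The hypothesis on the other points makes their local correlators vanish. It can be replaced with any condition that makes them analytic, such as global admissibility of their germs. We already know that (c) implies (b), which implies (a). The rest of the section proves that (a) implies (c).

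\subsubsection{The formal Lax pair}

Assume (a). Take $t_0=0$ and $z(p)=x(p)=0$. Subtract from $y$ a Laurent polynomial in $x$ so that $xy$ has order $s$ on the central fibre. Put $O=\C[[t]]$, where $t$ stands for all the coordinates of $T$.

Outside a proper analytic subset of $T$, the ramification points and the poles of $y$ vary holomorphically with constant local data, so the local correlators are holomorphic in $t$. By (a) and Riemann's extension theorem, each of them extends holomorphically across $t=0$ for arguments near a fixed circle around $p$. The extension restricts to the correlator of the central fibre. The same is then true of each coefficient of $\cL$ and $\cM$.

Choose a Weierstrass polynomial $E(x)\equiv x^e$ mod $t$, divisible by $x$, that vanishes to high order at the images of the ramification points and of the poles of $y$. By Proposition~\ref{pr:weyl}, $\cL$ and $\cQ=\cM E(\cL)$ are holomorphic inside the circle for generic $t$. By Cauchy's formula, they are holomorphic in $(z,t)$. Their Taylor series satisfy
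\begin{equation}\label{eq:string}
\cL,\cQ\in\cA_0[[t]],\qquad[\cL,\cQ]=\hbar E(\cL),\qquad\text{where }\cA_0=\C[[z,\tau,\hbar]].
\end{equation}
A subscript $\nu$ will denote the coefficient of $t^\nu$. By a \emph{conjugation} we mean a convergent product of automorphisms $\exp(\hbar^{-1}\mathrm{ad}\,H)$ with $H\in(t)\cA_0[[t]]$.

Let $\cU,\cV\in\cA_0$ be the Weyl pair of the central fibre at $p$. Put
\[
\eta=\cV\cU,\qquad w=\begin{cases}\cV&\text{if }s\ge2,\\ \cU^{-1}&\text{if }s=1,\end{cases}\qquad d=\lceil r/s\rceil,\qquad \cN=\cM\cL .
\]
In both cases,
\[
[\eta,w]=\hbar w,\qquad\cL_0=w^{-1}\eta^d,\qquad\cN_0=\eta .
\]
If $s\ge2$, the symbols of $\cU,\cV$ vanish at the origin and have bracket $1$, so $\cA_0$ is the algebra of ordered power series in $\cU,\cV,\hbar$. If $s=1$, write $w=w_0e^{\ell}$ with $w_0\in\C^*$ and $\ell$ in the maximal ideal. Then $[\eta,\ell]=\hbar$, and $\cA_0$ is the algebra of ordered power series in $\ell,\eta,\hbar$.

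\begin{proposition}[Normal form]\label{pr:normal}
After a conjugation, each $\cL_\nu$ and $\cQ_\nu$ is a Laurent polynomial in $w$ over $\C[[\eta,\hbar]]$, and
\begin{equation}\label{eq:normal}
\cL=w^{-1}P(\eta)+\sum_{k\ge0}w^kP_k(\eta),\qquad\cQ\in w^{1-e}O[[\hbar,\eta,w]] .
\end{equation}
Here $P,P_k\in O[[\hbar]][\eta]$, the polynomial $P\equiv\eta^d$ mod $t$ is monic of degree $d$, and $\deg P_k\le d-2$.
\end{proposition}

\begin{proposition}[Rigidity]\label{pr:rigid}
Let $\cL,\cQ$ be as in \eqref{eq:normal}, with $[\cL,\cQ]=\hbar E(\cL)$. Then, modulo $\hbar$, the polynomial $P_0$ is constant and $P_k=0$ for $k\ge1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}, given the propositions]
Let $X,Q$ be the symbols of $\cL,\cQ$. We have $X=q+w^{-1}P(\eta)$ with $q\in O$. If $s=1$, put $u=w^{-1}$, $v=\eta w$ and $A=P$. If $s\ge2$, let $u,v$ be the symbols of $\cU,\cV$. Then $X\in O[[u,v]]$ forces $P(\eta)=\eta A(\eta)$. In both cases $X=q+uA(uv)$ and $\deg A=\lfloor r/s\rfloor$.

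Since $\{X,Q\}=E(X)$ and $\{X,\eta\}=X-q$, the element $(X-q)Q-\eta E(X)$ Poisson-commutes with $X$. The centraliser of $w^{-1}\eta^d$ in $\C[[\eta]][w^{\pm1}]$ consists of the polynomials in $w^{-1}\eta^d$. By induction on the order in $t$, our element is a power series in $X$ and $t$. Thus $Q/E(X)=uv/(X-q)+\varphi(X)$, where $\varphi$ is a quotient of power series.

Undo the conjugation, so that $u,v\in O[[z,\tau]]$, and set $\tau=0$. Then $X$ becomes $x$ and $Q/E(X)$ becomes $y$. At $t=0$, the orders of $u,v$ are $r-ms$ and $(m+1)s-r$. The family is therefore formally standard, and Lemma~\ref{le:test} concludes.
\end{proof}

\subsection{Proof of the normal form}

Let $\mathcal F=\C((z))[[\tau,\hbar]]\supset\cA_0$, so that $\cN=\cQ E(\cL)^{-1}\cL\in\mathcal F[[t]]$. Let $\vartheta=\hbar^{-1}[\eta,\cdot]$. We say that an element of $\mathcal F$ has \emph{order $\ge k$} if it is killed by a product of operators $\vartheta-j$ with $j\in\Z_{\geq k}$. A series in $t$ has order $\ge k$ if all its coefficients do. These bounds add under multiplication.

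If $s\ge2$, the monomials in $\cU,\cV$ diagonalise $\vartheta$. If $s=1$, then $\vartheta=\partial_\ell$. In both cases, for each non-zero polynomial $\pi$,
\begin{equation}\label{eq:split}
\cA_0=\pi(\vartheta)\cA_0+\ker\pi(\vartheta).
\end{equation}
The elements of $\cA_0$ of order $\ge k$ lie in $w^k\C[[\eta,\hbar]][w]$ if $s\ge2$, and form $w^k\C[[\eta,\hbar]][w,\ell]$ if $s=1$.

\begin{lemma}\label{le:order}
After a conjugation, $\cL,\cN,\cQ$ have orders $\ge-1$, $\ge0$ and $\ge1-e$ respectively.
\end{lemma}

\begin{proof}
Since $x$ divides $E$, the last bound follows from the first two. Suppose these hold in degrees less than $j$ in $t$, and let $|\nu|=j\ge1$. Both $\cN E(\cL)=\cQ\cL$ and $E(\cL)\cN=\cQ\cL+\hbar\cL E'(\cL)$ lie in $\cA_0[[t]]$. Extract their coefficients of $t^\nu$. As $\cN_0\in\cA_0$, we find that $\cL_0^e\cN_\nu$ and $\cN_\nu\cL_0^e$ have order $\ge-e$ modulo $\cA_0$. So there is a polynomial $\pi_1$ with roots in $\Z_{\ge0}$ such that $N=\pi_1(\vartheta)\cN_\nu$ satisfies $\cL_0^eN\in\cA_0$ and $N\cL_0^e\in\cA_0$.

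The class of $N$ in $\mathcal F/\cA_0$ is then killed on the left and on the right, respectively, by
\[
w^e\cL_0^e=\prod_{i=0}^{e-1}(\eta-i\hbar)^d\qquad\text{and}\qquad\cL_0^ew^e=\prod_{i=1}^{e}(\eta+i\hbar)^d .
\]
Left and right multiplication by $\eta$ commute, their difference is $\hbar\vartheta$, and $\mathcal F/\cA_0$ has no $\hbar$-torsion. Hence the class of $N$ is killed by a polynomial in $\vartheta$ with positive integer roots. This gives $\pi(\vartheta)\cN_\nu\in\cA_0$ for some $\pi$ with roots in $\Z_{\ge0}$.

Applying \eqref{eq:split} to $\vartheta\pi(\vartheta)$, we find $H\in\cA_0$ such that $\cN_\nu-\vartheta H$ has order $\ge0$. Conjugation by $t^\nu H$ replaces $\cN_\nu$ with this element. Finally, the relation $[\cN,\cL]=-\hbar\cL$ shows that $(\vartheta+1)\cL_\nu$ has order $\ge-1$, and hence so does $\cL_\nu$.
\end{proof}

\begin{lemma}[Absence of logarithms]\label{le:nolog}
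Let $s=1$. After a further conjugation preserving these bounds, $\cL$ and $\cQ$ do not contain $\ell$.
\end{lemma}

\begin{proof}
Let $\mathcal R=\C[w^{\pm1},\ell][[t]]\subset O[[\ell]]$, and let $\delta$ be the derivative in $\ell$ at fixed $w$. It commutes with $\vartheta$, so it is a derivation of the algebra $\mathcal R[[\eta,\hbar]]$, which contains $\cL$ and $\cQ$. We claim that there is $H\in\cA_0[[t]]$ with
\begin{equation}\label{eq:inner}
\hbar\,\delta\cL=[H,\cL],\qquad\hbar\,\delta\cQ=[H,\cQ].
\end{equation}
We view the previous conjugations as changes of the generators $\ell,\eta$, so that Proposition~\ref{pr:weyl} still applies to $\cL,\cM$.

Suppose that $D=\delta-\hbar^{-1}\mathrm{ad}\,H$ sends $\cL,\cQ$ to multiples of $\hbar^j$. Define a vector field $\Xi$ in the variables $(\ell,\eta)$ by requiring that $\Xi X,\Xi Q$ be the symbols of $\hbar^{-j}D\cL,\hbar^{-j}D\cQ$. Its poles lie on $E(X)=0$, and it is symplectic because $D[\cL,\cM]=0$. If $\Xi$ has no poles, it is Hamiltonian, and a correction of $H$ increases $j$. It thus suffices to exclude poles.

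Let $\bar K$ be an algebraic closure of the fraction field of $O$, and let $a$ be a zero of $E(x(z))$, taken in a finite extension of $O$. Expansion at $(z,\tau)=(a,0)$ embeds $\cA_0[[t]]$ in an algebra $\bar K[[\ell-\ell_a,\eta-\eta_a,\hbar]]$. The formulas of Proposition~\ref{pr:weyl} for the generic fibre define a Weyl pair $\cU_a,\cV_a$ in this algebra, since their polar coefficients are algebraic functions of $t$ that vanish for generic $t$. This pair is obtained from $\cL,\cQ$ and constants in $\bar K[\hbar]$ by ring operations, inverses and the extraction of a root.

Up to a unit, $E(X)$ is a Weierstrass polynomial in $\eta$ over $\mathcal R$. Its branches at our point are therefore of the form $\eta=b$, with $b$ in an algebraic closure $\mathbb K'$ of $\bar K((\ell-\ell_a))$. In fact $b$ lies in the algebraic closure $\mathbb K\subset\mathbb K'$ of the fraction field of $\mathcal R$. By Weierstrass division, $\cL$ and $\cQ$ expand in $\mathbb K[[\eta-b,\hbar]]$. Solving for inverses and roots order by order in $\hbar$, we get
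\[
\cU_a,\cV_a\in\mathbb K((\eta-b))[[\hbar]]\cap\mathbb K'[[\eta-b,\hbar]]=\mathbb K[[\eta-b,\hbar]] .
\]
The derivation $\delta$ extends uniquely to $\mathbb K$, where it commutes with $\vartheta$ and kills $\bar K$. Hence $D\cU_a$ and $D\cV_a$ are defined and have no pole at $\eta=b$. By the chain rule, their coefficients of $\hbar^j$ are the derivatives along $\Xi$ of the symbols of $\cU_a,\cV_a$. These symbols have Jacobian $\pm1$, so $\Xi$ has no pole at $\eta=b$. This holds for all branches at all $a$. Weierstrass division by $E(X)$ with respect to $z$ then shows that $\Xi$ is regular, which proves \eqref{eq:inner}.

Now suppose that $\delta\cL,\delta\cQ$ vanish in degrees less than $j$ in $t$. Only scalars commute with both $\cL_0$ and $\cQ_0$, so we may assume that $H$ vanishes in these degrees too. For $|\nu|=j$, the brackets $[H_\nu,\cL_0]$ and $[H_\nu,\cQ_0]$ have orders $\ge-1$ and $\ge1-e$. Thus $\pi(\vartheta)H_\nu$ is a scalar for some $\pi$ with roots in $\Z_{\geq0}$, and $H_\nu$ has order $\ge0$. Write $H_\nu=\delta H'_\nu$ with $H'_\nu$ of order $\ge0$. Conjugation by $-t^\nu H'_\nu$ kills $\delta\cL_\nu$ and $\delta\cQ_\nu$, and we conclude by induction.
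\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:normal}]
After Lemmata~\ref{le:order} and~\ref{le:nolog}, only the degree bounds remain. For $k\geq0$, conjugation by $t^\nu w^kh(\eta)$ changes $\cL_\nu$ by
\[
-w^{k-1}\big(\eta^dh'+kd\,\eta^{d-1}h+O(\hbar)\big).
\]
Working order by order in $\hbar$ and then in $t$, we can reduce the coefficient of $w^{k-1}$ in $\cL_\nu$, for $\nu\neq0$, to a polynomial in $\eta$. Its degree is at most $d-1$ if $k=0$, and at most $d-2$ if $k\ge1$.
\end{proof}

\subsection{Proof of rigidity}

The conclusion of Proposition~\ref{pr:rigid} can be tested on formal arcs in $T$. We may thus assume that $t$ is a single variable. After replacing $t$ with a root of it, we may also assume that $E$ and $P|_{\hbar=0}$ split over $\C[[t]]$. Put $K=\C((t))$.

For $f\in K[x]$, let $G_f(\eta)$ be the coefficient of $w^0$ in $f(\cL)$. It is a polynomial in $\eta$. Let $S_f$ be the polynomial with
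\[
S_f(\eta+\hbar)-S_f(\eta)=\hbar\,G_f(\eta),\qquad S_f(0)=0 .
\]
It involves no negative powers of $\hbar$, and $S_f'=G_f$ modulo $\hbar$.

\begin{lemma}[Resonances]\label{le:res}
There is $q\in K$ such that, modulo $\hbar$:
\begin{enumerate}[(i)]
\item $S_f(\lambda)-S_f(\mu)=(\lambda-\mu)f(q)$ for all $f$ and all roots $\lambda,\mu$ of $P$;
\item $P_0(\lambda)=q$ for every multiple root $\lambda$ of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $P|_{\hbar=0}$ has a single root $\lambda$, take $q=P_0(\lambda)$. We now assume that it has several.

\medskip
\noindent\underline{\textit{Invariant submodules.}} Let $\Lambda=\C[[t,\hbar]][\lambda]/P(\lambda)$, and let $\eta$ act on $\Lambda((w))$ as $\lambda+\hbar w\partial_w$. Then $\cL$ preserves $\Lambda[[w]]$. We claim that $\cQ$ does too. It suffices to check this over the larger ring $\Lambda'=\C((\hbar))[[t]][\lambda]/P(\lambda)$. There $P(\lambda+j\hbar)$ is invertible for $j\ge1$, since $P\equiv\eta^d$ mod $t$. So $\cL\colon w\Lambda'[[w]]\to\Lambda'[[w]]$ is bijective, and for each $j\geq0$ we find $\psi_j=w^j+O(w^{j+1})$ with $\cL^{j+1}\psi_j=0$. The commutation relation gives $\cL^{j+2}\cQ\psi_j=0$. But $P(\lambda+j\hbar)$ is invertible for $j\le-1$ as well, so $\cL$ is injective on $\Lambda'((w))/\Lambda'[[w]]$. Thus $\cQ\psi_j\in\Lambda'[[w]]$ for all $j$, which proves the claim.

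\medskip
\noindent\underline{\textit{Resonant values of $\hbar$.}} Let $C=\C[\kappa][[t]][t^{-1}]$. This is the Tate algebra in one variable over $K$, hence a principal ideal domain. A non-zero element of $C$ vanishes at only finitely many $\kappa\in\C$. Substitute $\hbar=\kappa(\lambda-\mu)$ and form
\[
B=\Big(\C[\kappa][[t,\lambda,\mu]]\big/\big(P(\lambda),P(\mu)\big)\Big)[t^{-1}] .
\]
The relations reduce modulo $t$ to the regular sequence $\lambda^d,\mu^d$, so $B$ is free of rank $d^2$ over $C$. Its image $\bar B$ in $B[(\lambda-\mu)^{-1}]$ is finitely generated and torsion-free over $C$, hence also free. Multiplication by $\lambda-\mu$ is injective on $\bar B$, so it is invertible on all but finitely many fibres $\kappa\in\C$. Define
\[
\mathsf D(f)=\frac{S_f(\lambda)-S_f(\mu)}{\lambda-\mu}\in\bar B .
\]

Consider the fibre of $\bar B$ at $\kappa=1/k$, for a large integer $k$. It is a finite-dimensional $K$-algebra in which $\lambda=\mu+k\hbar$ and $\hbar$ is invertible. Let $\eta$ act as $\mu+\hbar w\partial_w$. By the first step, applied to $\mu$ and to $\lambda$, both $\cL$ and $\cQ$ act on power series in $w$ modulo $w^k$. On this free module of rank $k$,
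\begin{equation}\label{eq:trace}
\operatorname{tr}f(\cL)=\sum_{j=0}^{k-1}G_f(\mu+j\hbar)=k\,\mathsf D(f).
\end{equation}
The same holds at $\kappa=-1/k$ after exchanging $\lambda$ and $\mu$. Since $\hbar E(\cL)f(\cL)=[\cL,\cQ f(\cL)]$ is traceless, $\mathsf D$ vanishes on the ideal $(E)$, and $E(\cL)$ is nilpotent. If $f$ vanishes at the roots of $E$, then $\mathsf D(f)$ is nilpotent. These two properties of $\mathsf D$ hold on infinitely many fibres, hence in $\bar B$.

\medskip
\noindent\underline{\textit{Integrality.}} Let $f$ be idempotent modulo $E$. Without changing $\mathsf D(f)$, we can make it idempotent modulo any power of $E$. Then $f(\cL)$ is a projector in \eqref{eq:trace}. So on each local factor of the fibres $\kappa=\pm1/k$, the element $\mathsf D(f)$ is one of the scalars $0,\frac1k,\dots,1$. The characteristic polynomial of $\mathsf D(f)$ on $\bar B$ is thus independent of $t$ at infinitely many $\kappa$, so it has coefficients in $\C[\kappa]$.

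Each of its roots is a convergent Puiseux series $\varsigma(\kappa)$, bounded at $0$, and $k\varsigma(1/k)\in\Z$ for large $k$. The second differences of this sequence tend to zero, so they eventually vanish. Hence $\varsigma=a+b\kappa$ with $a,b\in\Z$. As $\varsigma(\pm1/k)\in[0,1]$, we must have $\varsigma=0$ or $\varsigma=1$. Therefore $\mathsf D(f)$ is idempotent on infinitely many fibres, and hence in $\bar B$.

\medskip
\noindent\underline{\textit{Return to $\hbar=0$.}} Specialise $\bar B$ at $\kappa=0$ and at two distinct roots $\lambda,\mu\in K$. Since $\mathsf D(1)=1$, the properties just proved say that $\mathsf D$ is the evaluation at a root $q_{\lambda\mu}$ of $E$. For three distinct roots we get
\[
(\lambda-\mu)f(q_{\lambda\mu})+(\mu-\rho)f(q_{\mu\rho})+(\rho-\lambda)f(q_{\rho\lambda})=0\qquad\text{for all }f .
\]
Thus all the $q_{\lambda\mu}$ are equal to one $q$, which proves (i).

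If $\lambda$ is a multiple root, we may specialise at $(\lambda+\epsilon,\mu)$ with $\epsilon^2=0$. The only idempotents of $K[\epsilon]$ are $0$ and $1$. So $\mathsf D(f)=f(q)$ still holds if $f=E$ or if $f$ is idempotent modulo $E$. The coefficient of $\epsilon$ gives $G_f(\lambda)=f(q)$ for these $f$. On the other hand $G_f(\lambda)=f(P_0(\lambda))$, because $P(\lambda)=0$. Hence $P_0(\lambda)=q$.
\end{proof}

It remains to control the multiple roots, for which symbols suffice.

\begin{lemma}[Multiple roots]\label{le:mult}
Let $X=w^{-1}F$ with $F\in K[[\eta,w]]$, and let $\{\eta,w\}=w$. Suppose that $F(\eta,0)$ has order $n\ge2$, that $\partial_wF(0,0)=0$, and that $\{X,Y\}=1$ for some quotient of power series $Y$. Then $F$ is a unit times $(\eta-h(w))^n$, with $h\in wK[[w]]$.
\end{lemma}

\begin{proof}
Translations $\eta\mapsto\eta+h(w)$ with $h(0)=0$ preserve the hypotheses, so we may assume that the Weierstrass polynomial of $F$ has no term in $\eta^{n-1}$. Suppose it is not $\eta^n$. Give $\eta,w$ positive integer weights $\alpha,\beta$ such that the initial form of $F$ contains $\eta^n$ and another monomial $\eta^iw^j$. Since $j\geq1$ and $(i,j)\ne(0,1)$, the initial form $X_*$ of $X$ has weight $\gamma>0$.

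Work in the field of series of homogeneous rational functions of increasing weight. The element $N=XY$ satisfies $\{X,N\}=X$. The bracket lowers weights by $\alpha$, so the initial form $N_*$ has weight $k\le\alpha$. If $k<\alpha$, then $\{X_*,N_*\}=0$, and by Euler's identity $N_*^\gamma$ is proportional to $X_*^k$. In that case $N_*(X/X_*)^{k/\gamma}$ commutes with $X$, and we subtract it from $N$. After finitely many steps, $N_*$ has weight $\alpha$ and $\{X_*,N_*\}=X_*$. Contracting this identity with the Euler vector field gives
\[
\gamma\,\dd N_*-\alpha N_*\,\dd\log X_*=\alpha\eta\,\dd\log w-\beta\,\dd\eta .
\]

Suppose that $N_*$ has order $\nu<0$ along an irreducible curve on which $X_*$ has order $\rho$. The right-hand side has at most simple poles, so $\gamma\nu=\alpha\rho$. Then $\rho<0$, so the curve is $w=0$ and $\nu=-\alpha/\gamma$. Subtracting a multiple of $X_*^{-\nu}$ lowers the order of this pole, and by the same argument removes it. Thus we may take $N_*$ polynomial, of the form $c\eta+c'w^{\alpha/\beta}$.

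The coefficient of $w^{-1}$ in $\{X_*,N_*\}=X_*$ gives $c=1$. In the coordinates $(N_*,w)$ this equation reads $w\partial_wX_*=-X_*$, so $wX_*$ is proportional to $N_*^n$. There is no term in $\eta^{n-1}$, hence $c'=0$. This contradicts the choice of weights.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:rigid}]
Work modulo $\hbar$. Take $q$ from Lemma~\ref{le:res} and translate $x$ so that $q=0$. Suppose that some $P_k$ with $k\geq0$ is non-zero, and take $k$ minimal.

Let $\lambda$ be a root of $P$ of multiplicity $n$. We claim that $(\eta-\lambda)^{n-1}$ divides $P_k$. For $n\ge2$ we have $P_0(\lambda)=0$, so Lemma~\ref{le:mult} applies at $\eta=\lambda$, with $Y=Q/E(X)$. It shows that $wX=P+w^{k+1}P_k+\cdots$ is a unit times $(\eta-\lambda-h(w))^n$. Reducing modulo $w^{k+1}$ and comparing Weierstrass polynomials, we get $h=O(w^{k+1})$. The coefficient of $w^{k+1}$ then gives the claim.

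For $f=x^{k+1}$, minimality of $k$ yields $S_f'=G_f=(k+1)P^kP_k$. By Lemma~\ref{le:res}, $S_f$ takes the same value $c$ at all roots of $P$. By the claim, $S_f-c$ is then divisible by $P^{k+1}$. But its degree is at most $(k+1)d-1$. So $S_f$ is constant and $P_k=0$, a contradiction.
\end{proof}

\section{Examples}\label{S6}

The explicit curves below carry the bidifferential $\dd z_1\dd z_2/(z_1-z_2)^2$.

\subsection{Non-example: singular deformations}

\begin{corollary}\label{co:sing}
Suppose that the correlators are continuous at $t_0$, and let $p$ be a contributing point of $\mathcal S_{t_0}$. For $t$ near $t_0$, the map $(x,y)$ is an injective immersion of the part of $\Sigma_t$ near $p$ where $y$ is finite.
\end{corollary}

\begin{proof}
The family is standard at $p$, and $(u,v)$ embeds its fibres. Away from $x=q$ the claim is clear from \eqref{eq:std}. If $y$ is finite at a point above $q$, then $\varphi+c/(x-q)$ is holomorphic at $q$, where $c$ is the value of $uv$ at that point. In particular $c$ is the same for all such points, and we may assume $y=(uv-c)/(uA(uv))$.

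If $A(c)\ne0$, then $c=0$ and the points lie on $u=0$, where $y=v/A(0)$. If $A(c)=0$, finiteness of $y$ forces $A'(c)\neq0$ and $u\ne0$, and the points lie on $uv=c$, where $y=1/(uA'(c))$. In either case $y$ is injective on this curve. Near it, $(u,v)\mapsto(x,y)$ is holomorphic with Jacobian $1$.
\end{proof}

This proves, for all admissible $(r,s)$ with $s\ge1$, the failure of commutation for singular deformations predicted in \cite[Section 6.2.1]{BBCKS}.

\subsection{Example: repeated residues}

Taking $u=v=z$ and $A(\eta)=\eta^2-t^2$ gives the deformation
\[
x=z(z^4-t^2),\qquad y=\frac{z}{z^4-t^2}
\]
of the $(5,2)$-curve. Its correlators are analytic. For $t\ne0$, the form $\omega_{0,1}$ has four simple poles above $x=0$, with residues $t,t,-t,-t$. So it does not separate fibres in the sense of \cite{BBCKS}, even after adding a function of $x$ to $y$. Global admissibility is therefore not necessary.

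\subsection{Non-example: finitely many correlators do not suffice}\label{ex:finite}

For $N\ge2$, consider the deformation of the $(2,1)$-curve
\[
x=z^2,\qquad y=\frac1z\Big(1+\frac{t^N}{z^2-t}\Big)=\frac1z-\sum_{k\ge0}t^{N-k-1}z^{2k-1}.
\]
Each correlator depends on finitely many Laurent coefficients of $y$ at $z=0$. So any prescribed finite set of correlators is analytic at $t=0$ once $N$ is large. However, $\bar y=y$ has poles above both $x=0$ and $x=t$, and the test of Lemma~\ref{le:test} fails. For every $N$, some correlator is discontinuous.

\subsection{Collisions at a non-contributing point}\label{ex:rates}

For integers $b>a\ge1$, let
\[
x=z^2,\qquad y=\frac{z(z^2-t^{2b})}{(z^2-t^{2a})^3}.
\]
The origin has type $(2,3)$ for small $t\ne0$ and type $(2,-1)$ for $t=0$, where all correlators vanish. The types of the ramification points, poles and nodes do not depend on $(a,b)$. Nevertheless, \emph{the correlators are continuous at $t=0$ if and only if $5b\le6a$}.

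Indeed, with $z=t^b\zeta$ and $\epsilon=t^{2b-2a}$ we have
\[
\omega_{0,1}=t^{5b-6a}\,\frac{\zeta(1-\zeta^2)}{(1-\epsilon\zeta^2)^3}\,\dd(\zeta^2),
\]
and hence
\[
\omega_{g,n}=t^{(6a-5b)(2g-2+n)}\sum_{k_1,\dots,k_n\ge1}c_{g;k_1,\dots,k_n}(\epsilon)\prod_{i=1}^n\frac{t^{bk_i}\,\dd z_i}{z_i^{k_i+1}} .
\]
The sum is finite and its coefficients are polynomials in $\epsilon$. If $5b\le6a$, this is a polynomial in $t$ that vanishes at $0$. On the other hand, $c_{g;1}(0)$ is a coefficient of $\omega_{g,1}$ for the curve $(\zeta^2,\zeta-\zeta^3)$, whose partition function is $Z_{\rm KW}$ with one time shifted. It is a non-zero multiple of the positive intersection number $\langle\tau_0\tau_2^{3g-2}\rangle_g$. If $5b>6a$, it follows that $\omega_{g,1}$ diverges for large $g$.

A classification at non-contributing points must therefore involve the rates of collision. We leave it open.

\begin{thebibliography}{ABDKS25}

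\bibitem[ABDKS25]{ABDKS} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin, \emph{Degenerate and irregular topological recursion}, Comm. Math. Phys. 406 (2025), 94.

\bibitem[Art68]{Art} M.~Artin, \emph{On the solutions of analytic equations}, Invent. Math. 5 (1968), 277--291.

\bibitem[BBCCN24]{BBCCN} G.~Borot, V.~Bouchard, N.~K.~Chidambaram, T.~Creutzig and D.~Noshchenko, \emph{Higher Airy structures, $\mathcal W$ algebras and topological recursion}, Mem. Amer. Math. Soc. 296 (2024), arXiv:1812.08738.

\bibitem[BBCKS25]{BBCKS} G.~Borot, V.~Bouchard, N.~K.~Chidambaram, R.~Kramer and S.~Shadrin, \emph{Taking limits in topological recursion}, J. London Math. Soc. 112 (2025), e70286, arXiv:2309.01654.

\bibitem[BCGS25]{BCGS} V.~Bouchard, N.~K.~Chidambaram, A.~Giacchetto and S.~Shadrin, \emph{Theta classes: generalized topological recursion, integrability and $\mathcal W$-constraints}, arXiv:2505.11291.

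\bibitem[BE13]{BE13} V.~Bouchard and B.~Eynard, \emph{Think globally, compute locally}, J. High Energy Phys. 02 (2013), 143.

\bibitem[BE17]{BE17} V.~Bouchard and B.~Eynard, \emph{Reconstructing WKB from topological recursion}, J. \'Ec. polytech. Math. 4 (2017), 845--908.

\bibitem[BDKS20]{BDKS} B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin, \emph{Topological recursion for Kadomtsev--Petviashvili tau functions of hypergeometric type}, arXiv:2012.14723.

\bibitem[CCGG22]{CCGG} S.~Charbonnier, N.~K.~Chidambaram, E.~Garcia-Failde and A.~Giacchetto, \emph{Shifted Witten classes and topological recursion}, arXiv:2203.16523.

\bibitem[CH26]{CH} N.~K.~Chidambaram and A.~Hock, \emph{Bouchard--Eynard topological recursion: $x$-$y$ duality and integrability}, arXiv:2612.39573.

\bibitem[EO07]{EO} B.~Eynard and N.~Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. 1 (2007), 347--452.

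\bibitem[HM01]{HM} E.~Horozov and T.~Milanov, \emph{Fuchsian bispectral operators}, arXiv:math/0102093.

\bibitem[KS91]{KS} V.~Kac and A.~Schwarz, \emph{Geometric interpretation of the partition function of 2D gravity}, Phys. Lett. B 257 (1991), 329--334.

\bibitem[Kon92]{Kon} M.~Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. 147 (1992), 1--23.

\bibitem[Mil14]{Mil} T.~Milanov, \emph{Analyticity of the total ancestor potential in singularity theory}, Adv. Math. 255 (2014), 217--241.

\bibitem[OS86]{OS} A.~Yu.~Orlov and E.~I.~Schulman, \emph{Additional symmetries for integrable equations and conformal algebra representation}, Lett. Math. Phys. 12 (1986), 171--179.

\bibitem[Zam84]{Zam} Al.~B.~Zamolodchikov, \emph{Conformal symmetry in two dimensions: an explicit recurrence formula for the conformal partial wave amplitude}, Comm. Math. Phys. 96 (1984), 419--422.

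\end{thebibliography}

\end{document}
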